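\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\TW}{TW}
\DeclareMathOperator{\nbc}{nbc}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Polyhedral cones and arrangements of subtori]{Polyhedral cones and the rational and integral homotopy types of arrangements of subtori}
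\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The poset of layers of a toric arrangement of arbitrary codimension, together with the rational spans of their lattices up to linear isomorphism, determines the rational homotopy type of the complement. We prove this by means of a finite dimensional model built from polyhedral cones. For layers of codimension at least $c\geq 2$ in a torus of dimension $n$, the poset and the lattices always determine the integral homotopy type if and only if $n<2c$, and the complement is always formal if and only if $n<3c$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a complex algebraic torus $T$ of dimension $n$, with character lattice $X^*(T)$, and put $E=X^*(T)\otimes\Q$. By a \emph{layer} we mean a coset $W$ of a subtorus of $T$. The characters that are constant on $W$ form a direct summand $\Gamma_W$ of $X^*(T)$, whose span in $E$ we call $E_W$. A layer of codimension one is a \emph{hypertorus}.

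A \emph{toric arrangement} $\A$ is a finite set of layers of arbitrary positive codimensions. It is \emph{divisorial} when it consists of hypertori. We write $M(\A)$ for its complement in $T$, and $L(\A)$ for the set of connected components of intersections of its members, $T$ included, ordered by reverse inclusion.

De Concini and Gaiffi \cite{DCG} proved that the rational homotopy type of $M(\A)$ is determined by the \emph{combinatorial data} of $\A$, that is, by the poset $L(\A)$ labelled with the lattices $\Gamma_W\subset X^*(T)$. Our first aim is to prove that it is enough to know
\begin{enumerate}
\item the poset $L(\A)$;
\item the subspaces $E_W\subset E$, for $W\in L(\A)$, up to a simultaneous $\Q$-linear isomorphism.
\end{enumerate}
We refer to these as the \emph{rational data} of $\A$. The same rational data can come from infinitely many combinatorial data, with infinitely many homotopy types. The result is optimal in the following sense: the rational data are equivalent to the rational homotopy type of the diagram formed by the complements of all sets of layers in $L(\A)$ (Theorem \ref{main}). Moreover (2) cannot be replaced by the dimensions of the layers, even if one looks only at the space $M(\A)$ (Corollary \ref{torelli}).

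Our second aim is to decide when the word ``rational'' can be removed from the theorem of \cite{DCG}. Let $c\geq2$ and consider arrangements whose members have codimension at least $c$.
\begin{enumerate}[(a)]
\item If $n<2c$, the combinatorial data determine the homotopy type of $M(\A)$ (Theorem~\ref{stable}).
\item If $n\geq 2c$, this fails at every prime. For each prime $p$ there are arbitrarily large families with the same combinatorial data in which no two complements are $\F_p$-homology equivalent (Theorem~\ref{unstable}).
\end{enumerate}
Along the way we find that all these complements are formal exactly when $n<3c$ (Theorem~\ref{formal}).

We now review earlier work. In the divisorial case the cohomology groups were computed by Looijenga \cite{Lo} and by De Concini and Procesi \cite{DCP2}, and Dupont \cite{Dup} proved purity and formality. By \cite{CDDMP} the rational cohomology ring, and hence the rational homotopy type, depends only on the poset and on $n$. Theorem \ref{main} contains both this statement and that of \cite{DCG}. In arbitrary codimension, Moci and Pagaria \cite{MP} computed the cohomology groups and the Morgan algebra of a wonderful model. That algebra depends on a fan which is smooth with respect to the lattice, and the algebra of \cite{DCG} is a direct limit over such fans. Zakharov \cite{Zak} gave models for arrangements in compact varieties. For linear subspaces, Yuzvinsky \cite{Yuz} reduced the model of \cite{DCP1} to a small one.

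We use no compactification of $M(\A)$. As in Yuzvinsky's algebra, non transversal products in our model are zero. The idea of obtaining classes on a divisorial complement from the Heaviside functions of Varchenko and Gelfand \cite{VG} is due to Bazzocchi, Pagaria and Pismataro \cite{BPP}. The splitting in Section \ref{sec:split} adapts the generic point argument of Ziegler and \v Zivaljevi\'c \cite{ZZ}.

The paper is organized as follows. Section \ref{sec:cones} collects the facts we need on polyhedral cones. In Section \ref{sec:dga} we build from the rational data a finite dimensional differential graded algebra $\E$. In Section \ref{sec:div} we show that for divisorial arrangements it is naturally quasi-isomorphic to the cohomology ring. In Section \ref{sec:cover} we cover an arbitrary complement by divisorial ones and use the functorial formality theorem of Cirici and Horel \cite{CH} to prove that $\E$ is a model. Section \ref{sec:split} deals with formality and Section \ref{sec:int} with the integral homotopy type.

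\section{Polyhedral currents, recollections}\label{sec:cones}

Cohomology has rational coefficients unless we say otherwise, and a DGA is a graded commutative differential algebra over $\Q$. A \emph{model} of a space is a DGA connected by quasi-isomorphisms to Sullivan's algebra $A_{PL}$. As in \cite{DCG}, two connected spaces have the same rational homotopy type when their minimal models are isomorphic, that is, when they have a common model.

Put $V=\hom(E,\R)$. For $0\neq\chi\in E$ let $h_\chi$ be the characteristic function of the half space $\{\chi>0\}\subset V$. If $A$ and $B$ are disjoint lists in $E$ with linearly independent union, then
$$h_A\,dh_B=\prod_{a\in A}h_a\cdot\bigwedge_{b\in B}dh_b$$
is a current of degree $|B|$ on $V$. It is integration over the cone $\{a>0,\ b=0\mid a\in A,\ b\in B\}$, cooriented by $B$.

For a finite set $X\subset E\setminus\{0\}$, let $P(X)$ be the complex spanned over $\Q$ by these currents with $A,B\subset X$. A \emph{flat} of $X$ is a subspace $F\subset E$ spanned by a subset of $X$. We write $P(X)_F$ for the span of the currents in which $B$ is a basis of $F$.

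\begin{proposition}\label{cones}
\begin{enumerate}
\item $P(X)=\bigoplus_FP(X)_F$, the sum being over the flats of $X$.
\item Let $Z\subset V$ be a union of annihilators $F^\perp$ of flats. The $P(X)_F$ with $F^\perp\subset Z$ span a subcomplex, and the cohomology of the quotient is $H^*(V\setminus Z)$. This identification is compatible with enlarging $X$ and $Z$.
\item There is a decomposition $P(X)_F=\bigoplus_{G\supset F}N(X\cap G)_F$ over the flats $G$ containing $F$, in which the summand $N(X\cap G)_F$ depends only on $F$ and on the set $X\cap G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a total order on $E$. A subset $A=\{a_1<\dots<a_k\}$ of $X$ is \emph{nbc modulo $F$} if it is independent modulo $F$ and each $a_i$ is the least element of $X\setminus F$ in $F+\langle a_i,\dots,a_k\rangle$. By \cite{VG}, the corresponding monomials $h_A$ are a basis of the space of functions on the set of chambers cut on $F^\perp$ by $X\setminus F$. Up to sign, $dh_B$ depends only on $F=\langle B\rangle$. So $P(X)_F$ has as a basis the currents of these chambers.

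Hence $P(X)$ is the cellular Borel--Moore complex of the fan cut on $V$ by $X$, graded by codimension. This gives (1), and (2) follows by Poincar\'e duality. For (3), let $N(X\cap G)_F$ be spanned by the $h_A\,dh_B$ with $A$ nbc modulo $F$ and $F+\langle A\rangle=G$.
\end{proof}

Suppose that $X\subset F$ and $X'\subset F'$, where $F\cap F'=0$. Then $V\to V/F^\perp\times V/F'^\perp$ is onto, and the currents in $P(X)$ and $P(X')$ are pulled back from the two factors. Their exterior product gives a map
\begin{equation}\label{ext}
P(X)\otimes P(X')\to P(X\cup X'),\qquad h_A\,dh_B\cdot h_{A'}\,dh_{B'}=h_{A\cup A'}\,dh_B\wedge dh_{B'}.
\end{equation}
Where it is defined, this product is associative and graded commutative and obeys the Leibniz rule.

\section{A differential graded algebra}\label{sec:dga}

Let $L$ be a finite set of layers which contains $T$ and all components of intersections of its members, ordered by reverse inclusion. We put $V_W=E_W^\perp$ and $c_W=\dim E_W$. For a subspace $F\subset E_W$ there is a unique layer $W(F)\supset W$ with $E_{W(F)}=F$. In particular
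\begin{equation}\label{order}
\text{for } W',W''\leq W:\qquad W'\leq W''\iff E_{W'}\subset E_{W''}.
\end{equation}
Each interval $[T,W]$ is a lattice. We write $W\vee W'$ for the set of minimal upper bounds of $W$ and $W'$ in $L$; these are the components of $W\cap W'$. We call $W$ and $W'$ \emph{transversal} if $E_W\cap E_{W'}=0$. Transversal layers always meet.

\begin{definition}
A \emph{frame} on $L$ is a choice of finite, possibly empty, sets $Y_K\subset E_K\setminus\{0\}$, for $K\in L$, such that for all $K,W\in L$:
\begin{enumerate}
\item if $Y_K$ meets $E_W$, then $E_K\subset E_W$;
\item the set $X_W=\bigcup_{K\leq W}Y_K$ spans $E_W$.
\end{enumerate}
\end{definition}

On $L(\A)$ one gets a frame by taking a generic basis of $E_K$ for each $K\in\A$.

Fix a frame and a subset $\cS\subset L\setminus\{T\}$. Let $P^{\cS}_W$ be the quotient of $P(X_W)$ by the summands $P(X_W)_F$ such that $W(F)$ lies in a member of $\cS$. Note that $W(F)\subset K$ means $K\leq W$ and $E_K\subset F$. Thus $P^\cS$ is a covariant functor from $L$ to complexes, and by Proposition \ref{cones}
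\begin{equation}\label{real}
H^*(P^\cS_W)=H^*(R^\cS_W),\qquad\text{where}\quad R^\cS_W=V\setminus\bigcup_{K\in\cS,\ K\leq W}V_K .
\end{equation}

We call a functor $\Phi$ from $L$ to vector spaces \emph{free}, on spaces $\Phi'_W$, if $\Phi_W=\bigoplus_{W'\leq W}\Phi'_{W'}$ with the obvious inclusions. Free functors are projective. So a quasi-isomorphism between bounded complexes of free functors is a homotopy equivalence.

\begin{lemma}\label{free}
There are subspaces $N_{W,F}\subset P(X_W)_F$, independent of $\cS$, such that $P^\cS$, with its differential forgotten, is free on the spaces $\bigoplus_FN_{W,F}$. Here $F$ runs over the flats of $X_W$ for which $W(F)$ meets $M(\cS)$.
\end{lemma}

\begin{proof}
Let $G$ be a flat of $X_W$ and let $W'\leq W$. By the first frame condition and \eqref{order}, we have $G\subset E_{W'}$ if and only if $W'\geq K$ for all $K\leq W$ with $Y_K\cap G\neq\emptyset$. In that case $X_{W'}\cap G=X_W\cap G$. Since $[T,W]$ is a lattice, there is a least such $W'$, say $W_G$. Let $N_{W,F}$ be the sum of the spaces $N(X_W\cap G)_F$ with $W_G=W$. Grouping the flats $G$ according to $W_G$ in Proposition \ref{cones}(3), we get
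$$P(X_W)=\bigoplus_{W'\leq W}\bigoplus_FN_{W',F}.$$
For $F\subset E_{W'}$ we have $W(F)=W'(F)$. So whether $N_{W',F}$ is killed in $P^\cS_W$ does not depend on $W\geq W'$. As layers are irreducible, it survives exactly when $W'(F)$ meets $M(\cS)$.
\end{proof}

Let $\Lambda=\bigwedge E=H^*(T)$, and let $J_W\subset\Lambda$ be the ideal generated by $\bigwedge^{c_W}E_W$. We have $J_W\subset J_{W'}$ for $W'\leq W$, and $J_WJ_{W'}=0$ unless $W$ and $W'$ are transversal. For a functor $\Phi$ we let $J\otimes_L\Phi$ be the quotient of $\bigoplus_WJ_W\otimes\Phi_W$ by the relations
\begin{equation}\label{rel}
[W,\alpha,f]=[W_1,\alpha,f]\qquad(W_1\leq W,\ \alpha\in J_W,\ f\in\Phi_{W_1}).
\end{equation}
Here $[W,\alpha,f]$ is the class of $\alpha\otimes f$ in the summand of index $W$. If $\Phi$ is free on the $\Phi'_W$, then $J\otimes_L\Phi=\bigoplus_WJ_W\otimes\Phi'_W$.

\begin{definition}
We set $\E(\cS)=J\otimes_LP^\cS$. The element $[W,\alpha,f]$ has degree $|\alpha|+|f|$ and differential $(-1)^{|\alpha|}[W,\alpha,df]$. If $W$ and $W'$ are transversal we put, using \eqref{ext},
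\begin{equation}\label{prod}
[W,\alpha,f]\cdot[W',\alpha',f']=\frac{(-1)^{|f||\alpha'|}}{\#(W\vee W')}\sum_{U\in W\vee W'}[U,\alpha\alpha',ff'].
\end{equation}
Otherwise the product is zero.
\end{definition}

\begin{proposition}
$\E(\cS)$ is a finite dimensional DGA with unit $[T,1,1]$.
\end{proposition}

\begin{proof}
The product \eqref{ext} passes to the quotients $P^\cS$, because $U(F+F')\subset W(F)\cap W'(F')$.

Let us multiply the two sides of \eqref{rel} by $[W',\alpha',f']$. If $W'$ is not transversal to $W$, then $\alpha\alpha'=0$ and both products vanish. Suppose it is transversal. Each $U\in W\vee W'$ lies in a unique $U_1\in W_1\vee W'$, and $[U,\alpha\alpha',ff']=[U_1,\alpha\alpha',ff']$. The map $U\mapsto U_1$ is onto, since $W$ and $U_1$ are transversal inside $W_1$. Its fibres have equal size, since it becomes a homomorphism of groups of components when a point of $W\cap W'$ is translated to the identity. So the two averages in \eqref{prod} agree, and the product is well defined.

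A triple product is zero, in both bracketings, unless $E_W,E_{W'},E_{W''}$ are independent. If they are, $\#(U\vee W'')$ is the same for all $U\in W\vee W'$, so either bracketing gives the average over the components of $W\cap W'\cap W''$. Commutativity and the Leibniz rule are inherited from \eqref{ext}.
\end{proof}

By Lemma \ref{free} we have, as graded vector spaces,
\begin{equation}\label{supp}
\E(\cS)=\bigoplus_{Z\cap M(\cS)\neq\emptyset}\E_Z,\qquad \E_Z=\bigoplus_{W(F)=Z}J_W\otimes N_{W,F},
\end{equation}
where $Z$ runs over layers of $T$. If $M(\cS')\subset M(\cS)$, the projection $\E(\cS)\to\E(\cS')$ is a map of DGAs.

We shall need to enlarge both $L$ and the frame.

\begin{proposition}\label{change}
Let $L\subset L'$ be framed sets of layers as above, with $X_W\subset X'_W$ for all $W\in L$. For $\cS\subset L\setminus\{T\}$, the natural map $\E(\cS)\to\E'(\cS)$ between the corresponding DGAs is a quasi-isomorphism.
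\end{proposition}

\begin{proof}
The map is multiplicative because $W\vee W'$ is the same set in $L$ and in $L'$. For $W\in L'$ let $r(W)$ be the smallest layer of $L$ containing $W$. For $K\in L$ we have $K\leq W$ if and only if $K\leq r(W)$. So $P^\cS\circ r$ is free on $L'$ with the same generators as $P^\cS$, and $J\otimes_{L'}(P^\cS\circ r)=\E(\cS)$. Moreover $R^\cS_{r(W)}=R^\cS_W$. By \eqref{real}, the map $P^\cS\circ r\to P'^{\cS}$ is a quasi-isomorphism, hence a homotopy equivalence. It remains one after applying $J\otimes_{L'}-$.
\end{proof}

\section{Divisorial arrangements}\label{sec:div}

We keep $L$ and its frame, and take a set $\D\subset L$ of hypertori. Then $R^\D_W$ is a disjoint union of convex chambers. So the only cohomology of $P^\D_W$ is its space $C^\D_W$ of cocycles of degree zero, the locally constant functions on $R^\D_W$.

Order $\D$ and choose $\chi_H\in X_H$ for each $H\in\D$. Let $\nbc(W)$ be the set of nbc subsets of cardinality $c_W$ of the hyperplane arrangement $\{V_H\mid H\in\D,\ H\leq W\}$. By \cite{VG}, the functor $C^\D$ is free on the monomials $h_A=\prod_{H\in A}h_{\chi_H}$, for $A\in\nbc(W)$. Hence $C^\D\to P^\D$ is a homotopy equivalence. If we give $J\otimes_LC^\D$ the product \eqref{prod} and the zero differential, we get a quasi-isomorphism of DGAs
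\begin{equation}\label{zero}
J\otimes_LC^\D\longrightarrow\E(\D).
\end{equation}

\begin{proposition}\label{div}
There is an isomorphism of graded algebras $z:J\otimes_LC^\D\to H^*(M(\D))$, natural with respect to inclusions $\D\subset\D'$.
\end{proposition}

\begin{proof}
Put $M=M(\D)$. The argument and the logarithm of the absolute value give a decomposition $T=T^u\times V$, with $T^u$ the compact torus. A layer decomposes as $W=W^u\times(v_W+V_W)$.

\emph{Definition of $z$.} If $C$ is a coset of a subtorus of $T^u$, the map $H^*(T^u,T^u\setminus C)\to\Lambda$ is injective by the K\"unneth formula. For $C=W^u$ its image is $J_W$. We write $\alpha_W$ for the preimage of $\alpha\in J_W$.

Consider the closed subset $Z_W=M\cap(W^u\times V)$ of $M$. If $(u,v)\in Z_W$, then $v-v_W\in R_W^\D$. So $f\in C_W^\D$ defines a locally constant function $f_W(u,v)=f(v-v_W)$ on $Z_W$, which does not depend on the choice of $v_W$. Locally constant functions on $Z_W$ act on $H^*(M,M\setminus Z_W)$. We let $z[W,\alpha,f]$ be the image in $H^*(M)$ of $f_W\cdot\arg^*\alpha_W$.

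In the situation of \eqref{rel}, $\alpha_W$ maps to $\alpha_{W_1}$ and $f_{W_1}$ restricts to $f_W$. So $z$ is well defined. It is clearly natural in $\D$.

\emph{Products.} The cup product $\alpha_W\alpha'_{W'}$ lies in $\bigoplus_CH^*(T^u,T^u\setminus C)$, where $C$ runs over the components of $W^u\cap W'^u$. Consider the translations preserving both $W^u$ and $W'^u$. They fix $\alpha_W$ and $\alpha'_{W'}$, because the stabilizer of each coset is connected. They permute the components $C$ transitively and act trivially on $\Lambda$. So all components of $\alpha_W\alpha'_{W'}$ have the same image in $\Lambda$, and these images add up to $\alpha\alpha'$.

If $W$ and $W'$ are not transversal, then $\alpha\alpha'=0$, and injectivity gives $\alpha_W\alpha'_{W'}=0$. If they are transversal, the components are the $U^u$ with $U\in W\vee W'$, and
$$\alpha_W\alpha'_{W'}=\frac1{\#(W\vee W')}\sum_U(\alpha\alpha')_U .$$
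On $Z_U$ we have $f_Wf'_{W'}=(ff')_U$. Thus $z$ is multiplicative.

\emph{Bijectivity.} The source has dimension $\sum_W2^{\dim W}\#\nbc(W)$, and so has the target by \cite[Theorem 4.2]{DCP2}. It is enough to prove injectivity. Suppose that
$$\sum_{W'}\sum_{A\in\nbc(W')}z[W',\alpha_{W',A},h_A]=0$$
is a nontrivial relation. Among the layers with a nonzero coefficient choose one, $W$, of maximal codimension $k$.

For generic $v\in v_W+V_W$, the compact torus $Y=W^u\times\{v\}$ misses the members of $\D$ that do not contain $W$. After a translation we may write $T=W\times(\CC^*)^k$. If $B$ is a small ball around $1\in(\CC^*)^k$, then $M\cap(Y\times B)=Y\times B^\circ$. In logarithmic coordinates $B^\circ$ is the complement in $B$ of the complex hyperplanes $\chi_H=0$, for $H\supset W$. We restrict the relation to $Y\times B^\circ$ and take its component in $H^*(Y)\otimes H^k(B^\circ)$.

By naturality the term of index $(W',A)$ comes from $M(A)$. If exactly $j$ members of $A$ contain $W$, then $M(A)\cap(Y\times B)\simeq Y\times(S^1)^j$. So the term contributes only if $j=k$, and then $W$ and $W'$ are both components of the intersection of the members of $A$. If $W'\neq W$, the support $Z_{W'}$ misses $Y\times B$.

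Finally let $W'=W$, and write $\alpha_{W,A}=\beta_A\theta$, with $\beta_A\in H^*(Y)$ and $\theta$ the top class of $(S^1)^k$. The contribution is $\pm\beta_A\otimes e_A$, where $e_A$ is dual to the locus on which all the linear forms $\chi_H$, $H\in A$, are real and positive. Up to sign, $e_A$ is the Orlik--Solomon monomial of $A$. The nbc monomials are linearly independent \cite{OT}. So all the $\beta_A$ vanish, a contradiction.
\end{proof}

\section{A covering and the rational homotopy type of $M(\A)$}\label{sec:cover}

Call a complex variety \emph{$2$-pure} if its $H^k$ is pure of weight $2k$ for all $k$. Complements of divisorial toric arrangements are $2$-pure \cite[Theorem 3.8]{Dup}. We use the following result.

\begin{theorem}[Cirici--Horel \cite{CH}]\label{CH}
On the category of $2$-pure varieties, the lax symmetric monoidal functors $A_{PL}$ and $H^*(-;\Q)$ are connected by a chain of monoidal natural quasi-isomorphisms.
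\end{theorem}

By means of the diagonal maps this becomes a chain of quasi-isomorphisms of functors with values in DGAs. The intermediate algebras may be $\Z$-graded. This is harmless, as Sullivan algebras are cofibrant among $\Z$-graded DGAs as well.

\begin{theorem}\label{model}
For every framed $L$ and every $\cS\subset L\setminus\{T\}$, the algebra $\E(\cS)$ is a model of $M(\cS)$. The chain of quasi-isomorphisms is natural with respect to inclusions $\cS\subset\cS'$.
\end{theorem}

\begin{proof}
Choose a finite set $\B$ of hypertori which contains $W(\Q\chi)$ for all $W\in L$ and $\chi\in X_W$, and such that every $W\in L$ is an intersection of members of $\B$. Put $L'=L(\B)\supset L$. For $H\in\B$ let $Y'_H$ be a nonempty finite subset of $E_H\setminus\{0\}$ containing $E_H\cap X_W$ for all $W\in L$. Give the other layers of $L'$ the empty set. This is a frame on $L'$, and $X_W\subset X'_W$ for $W\in L$. By Proposition \ref{change} we may assume from now on that $L=L'$.

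Let $\mathfrak U$ be the set of those $\D\subset\B$ such that every member of $\cS$ lies in a member of $\D$. The open sets $M(\D)$, for $\D\in\mathfrak U$, cover $M(\cS)$. Indeed, given $t\in M(\cS)$, the hypertori of $\B$ that miss $t$ form an element of $\mathfrak U$. For $\emptyset\neq I\subset\mathfrak U$ let $\D_I$ be the union of the members of $I$, so that $M(\D_I)=\bigcap_{\D\in I}M(\D)$.

Let $\Phi$ be a covariant functor from the subsets of $\B$ to DGAs, and let $\Omega(\Delta^I)$ be the DGA of polynomial forms on the simplex with vertex set $I$. The Thom--Whitney algebra (see \cite{Na})
$$\TW(\Phi)\subset\prod_{\emptyset\neq I\subset\mathfrak U}\Omega(\Delta^I)\otimes\Phi(\D_I)$$
consists of the families $(a_I)$ such that, for $I\subset I'$, the restriction of $a_{I'}$ to $\Delta^I$ is the image of $a_I$. It is a DGA. Integration over simplices is a quasi-isomorphism from $\TW(\Phi)$ to the total complex of the alternating \v Cech complex of $\Phi$. In particular $\TW$ preserves quasi-isomorphisms. We obtain a chain
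$$A_{PL}(M(\cS))\to\TW(A_{PL}\circ M)\simeq\TW(H^*\circ M)\cong\TW(J\otimes_LC)\to\TW(\E)\leftarrow\E(\cS).$$
The first map is a quasi-isomorphism by Mayer--Vietoris. The next three links come from Theorem \ref{CH}, Proposition \ref{div} and \eqref{zero}.

For the last map it suffices to check that the augmented \v Cech complex
$$0\to\E(\cS)\to\bigoplus_{|I|=1}\E(\D_I)\to\bigoplus_{|I|=2}\E(\D_I)\to\cdots$$
is exact. By \eqref{supp} it is a direct sum over the layers $Z$ meeting $M(\cS)$. For such a layer the set $\mathfrak U_Z=\{\D\in\mathfrak U\mid Z\cap M(\D)\neq\emptyset\}$ is not empty. Since $Z$ is irreducible, it meets $M(\D_I)$ exactly when $I\subset\mathfrak U_Z$. So its summand is the tensor product of $\E_Z$ with the augmented cochain complex of the simplex on $\mathfrak U_Z$, which is exact.

Enlarging $\cS$ shrinks $\mathfrak U$, and the whole chain is compatible with the resulting restriction maps.
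\end{proof}

We can now prove our main result on the rational homotopy type.

\begin{theorem}\label{main}
The rational homotopy type of $M(\A)$ is determined by the rational data of $\A$. More precisely, let $\A$ and $\A'$ be arrangements in tori $T$ and $T'$, and let $\iota:L(\A)\to L(\A')$ be a bijection with $\iota T=T'$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\iota$ is an isomorphism of posets, and there is a linear isomorphism $g:E\to E'$ with $g(E_W)=E'_{\iota W}$ for all $W$.
\item The diagrams $\cS\mapsto A_{PL}(M(\cS))$ and $\cS\mapsto A_{PL}(M(\iota\cS))$, indexed by the subsets of $L(\A)\setminus\{T\}$, are connected by natural quasi-isomorphisms of DGAs.
\end{enumerate}
\end{theorem}

\begin{proof}
The definitions of a frame and of $\E(\cS)$ involve only the poset and the subspaces $E_W$. Assuming (i), we transport a frame by $\iota$ and $g$ and get isomorphisms $\E(\cS)\cong\E(\iota\cS)$, natural in $\cS$. Theorem \ref{model} gives (ii). The first assertion is the case $\cS=L(\A)\setminus\{T\}$.

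Assume (ii). For $\cS=\emptyset$ we get an isomorphism $g$ from $E=H^1(T)$ to $E'$. The cokernel of $H^*(T)\to H^*(T\setminus W)$ is a shift of the $H^*(T)$-module $H^*(W)$, whose annihilator in $E$ is $E_W$. Hence $g(E_W)=E'_{\iota W}$. The cohomology of the pair $(T\setminus W',T\setminus(W\cup W'))$ is a shift of $H^*(W\setminus W')$, so it vanishes exactly when $W\subset W'$. Hence $\iota$ is an isomorphism of posets.
\end{proof}

\begin{remark}
For a divisorial arrangement the poset determines the linear relations among the defining characters, up to the signs of the characters \cite{Pag}. So the rational data reduce to the poset and $n$, and we recover the result of \cite{CDDMP,Dup} quoted in the Introduction.
\end{remark}

\begin{remark}\label{curves}
Let $n\geq3$, and for coprime $a,b$ and $j\in\CC^*$ let $C_j(a,b)$ be the curve $\{(s^a,s^b,j,1,\dots,1)\mid s\in\CC^*\}$. The arrangements $\{C_1(1,0),C_2(1,k)\}$, for $k\geq1$, have the same rational data. Their complements are pairwise not homotopy equivalent. Indeed the fundamental group is $\Pi=\Z^n$, and $H_{2n-3}$ of the universal cover is $\Z[\Pi/\Pi_1]\oplus\Z[\Pi/\Pi_2]$, where the $\Pi_j$ are the fundamental groups of the curves. The elements of $\Pi$ that fix a nonzero class generate $\Pi_1+\Pi_2$, which has index $k$ in its saturation.
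\end{remark}

\section{A splitting and formality}\label{sec:split}

From now on $L=L(\A)$, and we write $P$, $R_W$ and $\E$ for $P^\A$, $R^\A_W$ and $\E(\A)$. We state two lemmas for spectra, since this is the form needed in Section \ref{sec:int}. For a closed subset $Z$ of a manifold $Y$, let $\Theta_Y(Z)$ be the cofibre of $\Sigma^\infty_+(Y\setminus Z)\to\Sigma^\infty_+Y$. An inclusion $Z\subset Z'$ gives a map $\Theta_Y(Z')\to\Theta_Y(Z)$.

\begin{lemma}\label{MV}
Let $(Z_W)$ be an order reversing family of closed subsets of $Y$, indexed by a finite poset. Suppose that for each $y\in\bigcup Z_W$ the set $\{W\mid y\in Z_W\}$ has a greatest element. Then the natural map $\Theta_Y(\bigcup Z_W)\to\holim_W\Theta_Y(Z_W)$ is an equivalence.
\end{lemma}

\begin{proof}
For an upper set $I$ put $Z_I=\bigcup_{W\in I}Z_W$. The hypothesis gives $Z_{I\cap I'}=Z_I\cap Z_{I'}$. So both $I\mapsto\Theta_Y(Z_I)$ and $I\mapsto\holim_{W\in I}\Theta_Y(Z_W)$ send the square formed by $I\cup I'$, $I$, $I'$, $I\cap I'$ to a homotopy pullback. They agree when $I$ is empty or has a least element. Every other upper set is a union of two smaller ones, and we conclude by induction.
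\end{proof}

We say that a diagram on a poset is \emph{concentrated at $W$} if its other values are contractible. Such a diagram is determined by its value at $W$. Indeed it is obtained from that value by left Kan extension to the elements $\leq W$, followed by right Kan extension to the whole poset.

\begin{lemma}\label{split}
Let $(A_W)_{W\in L}$ be an order reversing family of affine subspaces of $V$, with $A_W$ a translate of $V_W$. The diagram $W\mapsto S_W=\Theta_V(A_W)$ is equivalent to a wedge, over $W\in L$, of diagrams concentrated at $W$ with value the sphere $S^{c_W}$.
\end{lemma}

\begin{proof}
Choose a small disc $D_W$ of dimension $c_W$, transversal to $A_W$ at a generic point, so that it misses $A_U$ for all $U>W$. Consider the diagram of pairs with value $(D_W,\partial D_W)$ at $W$, value $(D_W,D_W)$ at each $U>W$, and value $(\emptyset,\emptyset)$ elsewhere. It maps to the diagram $U\mapsto(V,V\setminus A_U)$. Passing to cofibres and summing over $W$, we get a map of diagrams which is an equivalence at every $U$.
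\end{proof}

Let $\Delta(T,W)$ be the order complex of the open interval $(T,W)$. Additively, the next statement recovers the rational form of the formula in \cite{MP}.

\begin{proposition}\label{coh}
The functor $W\mapsto H^*(R_W)$ is free on graded spaces $Q_W$, with $Q_T=\Q$ and $Q^i_W\cong\tilde H_{c_W-i-2}(\Delta(T,W))$ for $W\neq T$. The complex of functors $P$ is the direct sum of its cohomology and of a contractible complex. Consequently, as graded $\Lambda$-modules,
$$H^*(\E)\cong\bigoplus_{W\in L}J_W\otimes Q_W.$$
\end{proposition}

\begin{proof}
Take $A_W=V_W$. By Lemma \ref{MV}, $\Sigma^\infty_+R_U$ is the fibre of $S_T\to\holim_{T<W\leq U}S_W$, naturally in $U$. We decompose it by Lemma \ref{split}. The summand of index $W$ is trivial unless $W\leq U$. For $U\geq W$ it does not depend on $U$, since a diagram concentrated at $W$ is right Kan extended from the elements $\leq W$. This proves freeness.

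The Goresky--MacPherson formula \cite{GM} reads $\tilde H^i(R_U)\cong\bigoplus_{T<W\leq U}\tilde H_{c_W-i-2}(\Delta(T,W))$, and gives the dimensions of the $Q^i_W$ by induction. Finally, a bounded complex of projectives with projective cohomology splits as claimed.
\end{proof}

\begin{corollary}\label{torelli}
If $\A$ contains no hypertorus, the graded algebra $H^*(M(\A))$ determines up to linear isomorphism the unordered list of the subspaces $E_K\subset E$, for $K$ an atom of $L$. For every $n\geq3$ there are infinitely many rational homotopy types of complements with the same poset and the same dimensions of the layers.
\end{corollary}

\begin{proof}
Here $H^1(\E)=E$, so the algebra determines its structure of $\Lambda$-module. Each $J_W$ is cyclic, hence indecomposable, and its annihilator in $E$ is $E_W$. By the Krull--Schmidt theorem we know, for each subspace $F\neq0$, the number of summands with annihilator $F$ and generator of degree $2\dim F-1$. As $Q_W^{c_W-1}$ is $\Q$ for an atom and $0$ otherwise, this is the number of atoms $K$ with $E_K=F$.

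For the second claim take the four disjoint curves $C_1(1,0)$, $C_2(0,1)$, $C_3(1,1)$, $C_4(1,k)$ of Remark \ref{curves}, with $k\geq2$. The $V_K$ are four lines in a plane. Their cross ratio, taken up to permutations, assumes infinitely many values.
\end{proof}

\begin{theorem}\label{formal}
If no three members of $\A$ have independent subspaces $E_K$, then $M(\A)$ is formal. For $c\geq2$, all arrangements of layers of codimension at least $c$ in an $n$-dimensional torus have formal complement if and only if $n<3c$.
\end{theorem}

\begin{proof}
The splitting of $P$ gives an inclusion $i:H^*(\E)\to\E$, a projection $\pi$ and a homotopy $s$, with $\pi i=1$ and $si=\pi s=ss=0$. These maps are $\Lambda$-linear and, up to sign, act on $[W,\alpha,f]$ only through $f$. We transfer the product to a $C_\infty$-structure $(m_r)$ on $H^*(\E)$ \cite{CG}. The operation $m_r$ is a sum over planar binary trees, with $i$ at the leaves, the product at the vertices, $s$ on the inner edges and $\pi$ at the root.

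Let $r\geq3$ and $x_j=[W_j,\alpha_j,f_j]$. Each tree sends $(x_1,\dots,x_r)$ to a sum of elements $[U,\alpha_1\cdots\alpha_r,f]$. If no $W_j$ equals $T$, then $\alpha_1\cdots\alpha_r=0$ by hypothesis. If $W_j=T$, then $x_j\in\Lambda$ can be pulled out of the tree by linearity, and what remains contains $si$, $ss$ or $\pi s$. So $m_r=0$ for $r\geq3$, and $\E$ is formal. This applies whenever $n<3c$.

We now give a nonformal example with $n=3c$. Its products with tori cover the case $n>3c$. With coordinates $x,y,z\in(\CC^*)^c$, let
\begin{gather*}
K_0=\{x=1\},\qquad K_1=\{y=1\},\qquad K_2=\{y=(x_1,1,\dots,1)\},\\
K_3=\{z=1\},\qquad K_4=\{z=(1,x_2,\dots,x_c)\}.
\end{gather*}
Let $M$ be the complement and $M_0$ its intersection with a small ball around the identity. Then $M_0$ is equivalent to the complement of five linear subspaces. By \cite{Yuz} and \cite[Section 2]{FY} it has the following model. There is a basis element $e_I$ of degree $2\codim K_I-|I|$ for each $I\subset\{0,\dots,4\}$, where $K_I=\bigcap_{i\in I}K_i$. The differential $de_I$ is the alternating sum of those $e_{I\setminus i}$ with $K_{I\setminus i}=K_I$. The product $e_Ie_{I'}$ is $\pm e_{I\cup I'}$ if the codimensions add, and zero otherwise. As a complex, the model is a direct sum indexed by the layers $K_I$.

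The layers $K_{12}$ and $K_{34}$ have codimensions $c+1$ and $2c-1$, both less than $2c$. So $de_{012}=\pm e_0(e_1-e_2)$ and $de_{034}=\pm e_0(e_3-e_4)$. The Massey product $\langle e_1-e_2,e_0,e_3-e_4\rangle$ is represented by
$$\pm e_{0123}\pm e_{0124}\pm e_{0134}\pm e_{0234},$$
which lies in the summand of the origin. In that summand and degree the coboundaries are the multiples of $de_{01234}$. This involves $e_{1234}$, because $K_{1234}$ is the origin. So our class is nonzero.

An element of the indeterminacy can have a component at the origin only if some cocycle of degree $4c-3$ involves an $e_I$ with $\codim K_I=2c$ and $|I|=3$. The only such elements are $e_{012}$ and $e_{034}$. Each is alone in its summand and degree, and is not closed. Hence the Massey product does not contain zero.

It remains to lift it to $M$. Choose $\omega_i\in H^{2c-1}(T\setminus K_i)$ with nonzero residue, pulled back from the quotient torus $T/K_i$ minus a point. The span $\Omega$ of the $\omega_i$ in $H^*(M)$ maps isomorphically to $H^{2c-1}(M_0)$. By Proposition \ref{coh}, the complement of $K_0,K_1,K_2$ in the torus of the variables $(x,y)$ has one dimensional $H^{4c-2}$. Indeed the identity point contributes one class, and the other layers contribute only in degrees at most $4c-3$. The same holds for $K_0,K_3,K_4$ in the variables $(x,z)$. Counting also the four products $\omega_i\omega_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$, we get $\dim\Omega\cdot\Omega\leq6$.

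The image of $\Omega\cdot\Omega$ in $H^*(M_0)$ contains the six independent classes $e_{01}$, $e_{03}$, $e_{13}$, $e_{14}$, $e_{23}$, $e_{24}$. So restriction is injective on $\Omega\cdot\Omega$. The Massey product of the lifts to $\Omega$ of our three classes is therefore defined. It does not contain zero, since its restriction does not.
\end{proof}

\section{The integral homotopy type of $M(\A)$}\label{sec:int}

Two arrangements in $T$ have the same combinatorial data if there is an isomorphism $\iota$ of their posets with $\Gamma_{\iota W}=\Gamma_W$ for all $W$. Throughout this section $c\geq2$.

\begin{theorem}\label{stable}
If the members of $\A$ have codimension at least $c$ and $n<2c$, then the combinatorial data of $\A$ determine the homotopy type of $M(\A)$.
\end{theorem}

\begin{proof}
Put $M=M(\A)$ and $\Pi=\pi_1(T)$, and let $\Pi_W\subset\Pi$ be the annihilator of $\Gamma_W$. A tilde will denote the preimage in the universal cover $\tilde T=\tilde T^u\times V$. We work with spectra with an action of $\Pi$, that is, with functors from $B\Pi$ to spectra.

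Take $A_W=v_W+V_W$, so that $\tilde W=\tilde W^u\times A_W$. By Lemma \ref{MV},
$$\Theta:=\Theta_{\tilde T}(\tilde T\setminus\tilde M)\simeq\holim_{W>T}\ \Theta_{\tilde T^u}(\tilde W^u)\wedge S_W .$$
The set $\tilde W^u$ is a disjoint union of parallel affine subspaces. The group $\Pi$ permutes them transitively, and their stabilizer $\Pi_W$ acts on them by translations. Hence $\Theta_{\tilde T^u}(\tilde W^u)\simeq(\Pi/\Pi_W)_+\wedge S^{c_W}$. By Lemma \ref{split}, the diagram above is a wedge of diagrams concentrated at the elements $W$, with values $(\Pi/\Pi_W)_+\wedge S^{2c_W}$. So $\Theta$, with its action of $\Pi$, depends only on the combinatorial data.

Choose $v\in V$ outside all the $A_W$ with $W\neq T$. Then $\tilde T^u\times\{v\}$ is a contractible $\Pi$-stable submanifold of $\tilde M$. Collapsing it we get a pointed $\Pi$-space $Y\simeq\tilde M$, whose Borel construction $Y_{h\Pi}$ is equivalent to $M$. Since $\tilde T$ is contractible, $\Theta\simeq\Sigma\Sigma^\infty Y$. By general position $Y$ is $(2c-2)$-connected.

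Let $M'$ and $Y'$ come from a second arrangement with the same data. We have an equivariant equivalence $\varphi:\Sigma^\infty Y\to\Sigma^\infty Y'$. Its adjoint gives a map
$$M\simeq Y_{h\Pi}\longrightarrow(\Omega^\infty\Sigma^\infty Y')_{h\Pi}$$
over $B\Pi$. By Freudenthal's theorem the map $Y'\to\Omega^\infty\Sigma^\infty Y'$ is $(4c-3)$-connected, and so is the induced map of Borel constructions. The open manifold $M$ is equivalent to a complex of dimension at most $2n-1\leq4c-3$. So our map lifts, up to homotopy, to a map $M\to Y'_{h\Pi}\simeq M'$ over $B\Pi$.

This lift is an isomorphism on fundamental groups. On universal covers it induces a map $Y\to Y'$ whose stabilization is $\varphi$. That map is a homology isomorphism of simply connected spaces, so the lift is a homotopy equivalence.
\end{proof}

We call two spaces \emph{$\F_p$-homology equivalent} if they are connected by a chain of maps inducing isomorphisms on homology with coefficients in $\F_p$.

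\begin{theorem}\label{unstable}
Let $n\geq2c$ and let $q$ be a power of a prime $p$. There are $q$ arrangements of layers of codimension $c$ in $(\CC^*)^n$ with the same combinatorial data, no two of which have $\F_p$-homology equivalent complements. In particular no two of the complements are homotopy equivalent.
\end{theorem}

\begin{proof}
\emph{The invariant.} For a complement $M$ let $\hat M$ be the Galois cover with group $H_1(M;\Z/q)$, and let $\bar H$ be the quotient of $H^*(\hat M)$ by the ideal generated by $H^1(\hat M)$. Put
$$\rho(M)=\dim\ \bar H^{2c-1}\cdot\bar H^{2c-1}.$$
An $\F_p$-homology isomorphism is also an isomorphism on $H_1(-;\Z/q)$. The $\F_p$-group algebra of this finite $p$-group has a finite filtration with trivial quotients. So the induced map of covers is again an $\F_p$-homology isomorphism, and it preserves the ring $\varprojlim_kH^*(-;\Z/p^k)$. For $\hat M$, inverting $p$ in this ring gives $H^*(\hat M)\otimes\Q_p$. Hence $\rho$ is invariant under $\F_p$-homology equivalence. It does not change when $M$ is multiplied by a torus, so we may assume $n=2c$.

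\emph{The arrangements.} Take coordinates $x\in(\CC^*)^c$, $w\in\CC^*$ and $y\in(\CC^*)^{c-1}$, and write $\mu_k$ for the group of $k$-th roots of unity. For a subset $Z\subset\mu_{q^2}$ with $q^2-q$ elements, let $\A_Z$ consist of the layers
$$K_0=\{x=1\},\qquad K_*=\{w^{q^2}=x_1,\ y=1\},\qquad K_\zeta=\{w=\zeta,\ y=1\}\quad(\zeta\in Z).$$
The other proper layers in $L(\A_Z)$ are the $K_*\cap K_\zeta$, which are connected of codimension $c+1$, and the $q^2$ points $(1,\zeta,1)$ of $K_0\cap K_*$. A permutation of $\mu_{q^2}$ carrying $Z$ to $Z'$ identifies the combinatorial data of $\A_Z$ and $\A_{Z'}$.

Let $j(Z)$ be the number of cosets of $\mu_q$ contained in $Z$. The $q$ elements outside $Z$ can be spread over any number of cosets from $1$ to $q$. So $j(Z)$ takes all the values $0,\dots,q-1$, and it suffices to prove that
\begin{equation}\label{rho}
\rho(M(\A_Z))=q^{2c-1}\bigl(q\,|Z|+q-j(Z)\bigr).
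\end{equation}

\emph{The computation.} Since $c\geq2$, we have $\pi_1(M(\A_Z))=\pi_1(T)$. So $\hat M$ is the preimage of $M(\A_Z)$ under $t\mapsto t^q$. It is the complement of the layers
$$K_0^\xi=\{x=\xi\},\qquad K_*^{\epsilon,\eta}=\{w^{q^2}=\epsilon x_1,\ y=\eta\},\qquad K^{\nu,\eta}=\{w=\nu,\ y=\eta\},$$
where $\xi\in\mu_q^c$, $\epsilon\in\mu_q$, $\eta\in\mu_q^{c-1}$ and $\nu^q\in Z$. Besides $T$ and these atoms, the poset contains the layers $K_*^{\epsilon,\eta}\cap K^{\nu,\eta}$ and the points $(\xi,\nu,\eta)$ with $\nu\in\mu_{q^3}$. For each of these layers and points $W$, the complex $\Delta(T,W)$ has two contractible components. So $Q_W$ is a line in degree $c_W-2$.

By Theorem \ref{model} and Proposition \ref{coh}, $\bar H=\bigoplus_W\bigwedge^{c_W}E_W\otimes Q_W$. Thus $\bar H^{2c-1}$ has a basis $(\omega_K)$ indexed by the atoms, and $\bar H^{4c-2}$ has a basis $(\sigma_U)$ indexed by the points. Note also that $H^{2c-2}(R_U)=Q_U$ for a point $U$. We can take $\omega_K=[K,\theta_K,f_K]$, where $\theta_K$ spans $\bigwedge^cE_K$ and $f_K=h_{\chi_1}dh_{\chi_2}\cdots dh_{\chi_c}$ for a basis $\chi_1,\dots,\chi_c$ of $E_K$ in the frame.

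Two atoms are transversal exactly when one is some $K_0^\xi$ and the other, $K$, is not of this form. For such a pair we claim that $\omega_{K_0^\xi}\omega_K$ is a combination of the $\sigma_U$, for $U\in K_0^\xi\vee K$, with all coefficients nonzero. By \eqref{prod} we must check that $f_{K_0^\xi}f_K$ is nonzero in $H^*(R_U)$. Write $V=V/V_{K_0^\xi}\times V/V_K$, and take the product of a small sphere in the first factor with the unit sphere in the second. This cycle lies in $R_U$, because the subspace of a third atom through $U$ meets $V_{K_0^\xi}$ only at $0$. The cone defining $f_{K_0^\xi}f_K$ crosses it once, transversally. This proves the claim.

Fix $(\xi,\eta)$; there are $q^{2c-1}$ choices. In the span of the $\sigma_{(\xi,\nu,\eta)}$, for $\nu\in\mu_{q^3}$, the nonzero products are of two kinds. There are $q|Z|$ vectors whose supports are the singletons $\{\nu\}$ with $\nu^q\in Z$. There are $q$ vectors whose supports are the cosets of $\mu_{q^2}$ in $\mu_{q^3}$. These cosets are the preimages, under $\nu\mapsto\nu^q$, of the cosets of $\mu_q$ in $\mu_{q^2}$. So exactly $j(Z)$ vectors of the second kind lie in the span of those of the first kind, and the others are independent modulo that span. This proves \eqref{rho}.
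\end{proof}

\begin{remark}
Theorems \ref{stable} and \ref{unstable} settle the integral question for all pairs $(n,c)$ with $c\geq2$. They do not address arrangements containing hypertori in dimensions $2$ and $3$. The combinatorial data in Theorem \ref{unstable} vary with $p$. We do not know whether fixed combinatorial data determine the complement up to $\F_p$-homology equivalence for all but finitely many $p$.
\end{remark}

\end{document}
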